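\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\E{\mathbb{E}}
\def\G{\mathcal{G}}
\def\eps{\varepsilon}

\begin{document}

\title[Kinetic models with finitely many agents]{Kinetic models with finitely many agents:\\ growth, condensation and the Brunet--Derrida correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kac-like kinetic equations describe a market of $N$ agents in the limit $N\to\infty$ at fixed time. We let time go to infinity first, and compare the growth rate $v_N$ of the market with its kinetic value $v_*$. There are three regimes. In the Pareto regime the difference is a power of $N$, governed by the Pareto index. At the condensation point it is of order $(\log N)^{-2}$. In the condensed regime we prove that
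\[
v_N=v_*-\frac{\chi}{(\log N+3\log\log N+O(\log\log\log N))^2}
\]
with an explicit $\chi$. This establishes, for these models and for the associated last passage percolation, the two-term correction predicted by Brunet, Derrida, Mueller and Munier. We also characterize the randomly perturbed markets that have a steady state.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the particle system underlying the kinetic equation
\begin{equation}\label{kin}
\partial_t\mu_t+\mu_t=Q^+(\mu_t,\mu_t),
\end{equation}
introduced in this generality by Bassetti, Ladelli and Toscani \cite{BLT}. Here $\mu_t$ is a probability measure, which we read as a distribution of wealth. The gain term $Q^+(\mu,\mu)$ is the law of $A_1Y_1+A_2Y_2+A_0$, where $Y_1,Y_2$ have law $\mu$ and $Y_1$, $Y_2$, $(A_0,A_1,A_2)$ are independent.

The system, which we call the \emph{market}, consists of $N\ge2$ agents with wealths $w_1,\dots,w_N\ge0$. Each ordered pair $(i,j)$, $i\ne j$, trades at rate $1/(2(N-1))$, so that every agent trades at rate one. A trade has the form
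\begin{equation}\label{trade}
w_i'=p_1w_i+q_1w_j+\eta_1,\qquad w_j'=p_2w_i+q_2w_j+\eta_2 .
\end{equation}
The coefficients are drawn afresh at each trade. The vectors $(p_1,q_1,\eta_1)$ and $(q_2,p_2,\eta_2)$ both have the law of $(A_1,A_2,A_0)$, and may be dependent.

The large time behavior of \eqref{kin} is governed by
\[
\Phi(s):=\E[A_1^s+A_2^s]-1,\qquad v_*:=\min_{0<s\le1}\frac{\Phi(s)}{s}.
\]
If $A_0=0$, the typical wealth grows at the exponential rate $v_*$; see \cite{BCG,BL,BKM}. If $A_0\neq0$ and $v_*<0$, there is a steady state \cite{BLT}; other regimes are treated in \cite{BDM}. In all these results the limit $N\to\infty$ has been taken first. Propagation of chaos \cite{CF} justifies this limit on bounded time intervals. A real or simulated market, however, has a fixed size and is observed after many trades. Our aim is to find out how accurately the kinetic theory describes it. Two lines of research lead to this question.

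\subsubsection*{Pareto tails and condensation}
Suppose that $A_0=0$ and that wealth is conserved in the mean, so that $\Phi(1)=0$. If $\Phi'(1)<0$, equation \eqref{kin} has a non-trivial steady state. It has a Pareto tail of index $\beta$ when $\Phi$ has a second zero $\beta>1$ \cite{DL,MT}. If $\Phi'(1)>0$, almost all agents become poor. Bouchaud and M\'ezard \cite{BM} interpreted a transition of this kind as condensation of wealth on a few agents. This is a statement about finite $N$, and it cannot be read off from \eqref{kin}.

\subsubsection*{Directed polymers and noisy fronts}
For $A_0=0$ the market is a product of sparse random matrices, that is, a directed polymer on the complete graph \cite{CD}. On a logarithmic scale it is a front of Fisher--KPP type made of $N$ particles. Brunet and Derrida \cite{BD} predicted that the speed of such a front differs from its mean-field value by a term of order $(\log N)^{-2}$. Brunet, Derrida, Mueller and Munier \cite{BDMM} predicted the next term, which amounts to replacing $\log N$ by $\log N+3\log\log N$.

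The first prediction was proved by B\'erard and Gou\'er\'e \cite{BG} for branching random walks with selection. Mueller, Mytnik and Quastel \cite{MMQ} proved it for the noisy KPP equation; their error has the order of the second term, whose coefficient remains undetermined. The length $\log N+3\log\log N$ appears in the work of Berestycki, Berestycki and Schweinsberg \cite{BBS} on branching Brownian motion with absorption. It also appears in Maillard's description \cite{Mai} of branching Brownian motion with selection over times of order $\log^3N$. For polymers on the complete graph, sharp results concern exactly solvable weights and their perturbations \cite{CQR,CMR}.

We prove both predictions for every market in the condensed regime whose coefficients are bounded away from $0$ and $\infty$. We know of no earlier proof of the second term for the asymptotic speed of a polymer with general weights. We also treat the other two regimes, where the correction is different.

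The proofs compare the market with additive functionals of a branching random walk. Sine-shaped test functions for this purpose go back to Kesten \cite{Kes}, and are central in \cite{BD,BBS}. The use of subadditivity is the familiar fractional moment method. The additional ingredients are two comparison lemmas, valid in all three regimes, and convex correctors that absorb the fluctuations at the rich end of the market and the merging of fortunes at the poor end.

\section{Main results}\label{main}

Throughout the paper we assume that, for some $B>1$,
\begin{equation}\label{H}
B^{-1}\le A_1,A_2\le B\qquad\text{a.s.}
\end{equation}
The letters $c,C$ denote positive constants that do not depend on $N$ or on time. We write $f\asymp g$ for $cg\le f\le Cg$.

\subsection{Growth rate}
Let $A_0=0$, and set $W_t=\sum_iw_i(t)$. Then $w(t)=M_tw(0)$, where $M_t$ is a product of nonnegative random matrices. The entries of $M_t$ are all positive for large $t$. By the Furstenberg--Kesten theorem \cite{FK}, there is a constant $v_N$ such that, for every $w(0)\ne0$,
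\[
t^{-1}\log W_t\to v_N\qquad\text{a.s. and in }L^1.
\]
Since $\E W_t=e^{\Phi(1)t}W_0$, we have $v_N\le\Phi(1)$.

The function $s\Phi'(s)-\Phi(s)$ is nondecreasing and equals $-1$ at $s=0$. If $\Phi'(1)<\Phi(1)$, then $v_*=\Phi(1)$, and we set
\[
\beta:=\sup\{s>1:\ \Phi(s)<s\Phi(1)\}\in(1,\infty].
\]
Otherwise there is a unique $\theta\in(0,1]$ with $\theta\Phi'(\theta)=\Phi(\theta)$. In that case $v_*=\Phi'(\theta)$ and $\Phi''>0$, and we set
\[
\chi:=\frac{\pi^2}{2}\,\theta\,\Phi''(\theta).
\]

\begin{theorem}\label{growth}
Assume \eqref{H}. The following hold as $N\to\infty$.
\begin{itemize}
\item[(a)] If $\Phi'(1)<\Phi(1)$, then $0\le v_*-v_N\le N^{1-\min(\beta,2)+o(1)}$. If moreover $\beta\le2$, then
\[
v_*-v_N=N^{1-\beta+o(1)}.
\]
\item[(b)] If $\Phi'(1)=\Phi(1)$, so that $\theta=1$, then
\[
v_N=v_*-\frac{\chi}{4\log^2N}+O\Big(\frac{\log\log N}{\log^3N}\Big).
\]
\item[(c)] If $\Phi'(1)>\Phi(1)$, so that $\theta<1$, then
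\begin{equation}\label{bdmm}
-C\,\frac{\log\log\log N}{\log^3N}\le v_N-v_*+\frac{\chi}{(\log N+3\log\log N)^2}\le\frac{C}{\log^3N}.
\end{equation}
In particular,
\[
v_N=v_*-\frac{\chi}{\log^2N}+(6\chi+o(1))\frac{\log\log N}{\log^3N}.
\]
\end{itemize}
\end{theorem}

We expect that the factor $\log\log\log N$ in \eqref{bdmm} can be removed, but we do not prove this. Nor do we address the predictions of \cite{BDMM} on fluctuations.

\subsection{Concentration of wealth}
Let $H_t=\sum_i(w_i(t)/W_t)^2$ be the Herfindahl index of the market. It is a lower bound for the share of the richest agent.

\begin{proposition}\label{herf}
Assume \eqref{H} and $A_0=0$, and suppose that $p_1+p_2=q_1+q_2=1$ does not hold almost surely. Then every limit point $H$ of $t^{-1}\int_0^t\E H_r\,dr$, as $t\to\infty$, satisfies
\[
c\,(\Phi(1)-v_N)\le H\le C\,(\Phi(1)-v_N+N^{-1}).
\]
Hence $H=N^{1-\beta+o(1)}$ in case {\rm(a)} with $\beta\le2$, $H\asymp(\log N)^{-2}$ in case {\rm(b)}, and $H\asymp1$ in case {\rm(c)}.
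\end{proposition}

Thus condensation does occur in case (c): on average, the richest agent owns a fraction of the total wealth that is bounded below uniformly in $N$.

\subsection{Steady states}
We now restore the perturbation $A_0$. We also allow a tax at rate $\tau\in\mathbb R$, so that $\dot w_i=-\tau w_i$ between trades. The symbol $v_N$ keeps its meaning.

\begin{proposition}\label{steady}
Assume \eqref{H}, and let $A_0\ge0$ be bounded with $P\{A_0>0\}>0$. The market has a stationary law on $[0,\infty)^N$ if and only if $\tau>v_N$. In this case the stationary law is unique, and the law of $w(t)$ converges to it from every initial state.
\end{proposition}

Theorem \ref{growth} therefore locates the threshold for the existence of a steady state.

\section{Examples}

\subsection{A market with risky investments}
In the model of \cite{CPT},
\[
p_1=1-\gamma+\zeta_1,\qquad q_1=p_2=\gamma,\qquad q_2=1-\gamma+\zeta_2 ,
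\]
with $0<\gamma<1$. Let $\zeta_1,\zeta_2$ be independent and uniform on $\{-m,m\}$, where $0<m<1-\gamma$. Then $\Phi(1)=0$, $\Phi(2)=m^2-2\gamma(1-\gamma)$, and
\[
\Phi'(1)=\gamma\log\gamma+\tfrac12\sum_\pm(1-\gamma\pm m)\log(1-\gamma\pm m).
\]
The last expression increases with $m$ and is negative for small $m$. If, say, $\gamma\le1/10$, it is positive for $m$ close to $1-\gamma$, so that all three regimes occur.

In case (a) with $\beta\le2$, the kinetic equation relaxes to a Pareto equilibrium. Every finite market, on the other hand, loses its wealth exponentially fast, at the rate $N^{1-\beta+o(1)}$.

\subsection{Taxation and redistribution}
A tax adds the term $\tau\partial_w(w\mu_t)$ to the right-hand side of \eqref{kin}; compare \cite{BST}. As in \cite[Section 3.2]{BLT}, the steady states solve
\[
Y\overset{d}{=}U^\tau(A_0+A_1Y_1+A_2Y_2),
\]
with $U$ uniform on $(0,1)$ and independent of the rest. For $1+\tau s>0$,
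\[
\E[(U^\tau A_1)^s+(U^\tau A_2)^s]=\frac{1+\Phi(s)}{1+\tau s}.
\]
Consequently a steady state exists for $\tau>v_*$ \cite{BLT}, and there is none on $[0,\infty)$ for $\tau<v_*$ \cite{AM}. In cases (b) and (c) we obtain a window $v_N<\tau<v_*$, of width of order $(\log N)^{-2}$, in which the market has a steady state and the kinetic equation has none.

\subsection{Last passage percolation}
Replace \eqref{trade} by
\begin{equation}\label{max}
w_i'=\max(p_1w_i,q_1w_j),\qquad w_j'=\max(p_2w_i,q_2w_j).
\end{equation}
The variables $\log w_i$ then form a continuous time version of the $N$-particle front of \cite{BD}. Its speed $v_N^{\max}$ exists by the subadditive ergodic theorem.

\begin{proposition}\label{lpp}
Assume \eqref{H}, and suppose that $\theta\Phi'(\theta)=\Phi(\theta)$ for some $\theta>0$. Then \eqref{bdmm} holds with $v_N^{\max}$ in place of $v_N$ and $\Phi'(\theta)$ in place of $v_*$.
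\end{proposition}

\section{Comparison with a branching random walk}

In this section $A_0=0$ and $\tau=0$. We observe the market in a frame moving at speed $u$, that is, through $y_i=e^{-ut}w_i$. Define
\[
\G_uF(y):=\E[F(A_1y)+F(A_2y)]-F(y)-uyF'(y).
\]
For complex $z$,
\begin{equation}\label{power}
\G_uy^z=(\Phi(z)-uz)\,y^z .
\end{equation}
For quantities $g_{ij}$ attached to a trade of the pair $(i,j)$, write
\[
\langle g\rangle:=\frac1{2(N-1)}\sum_{i\ne j}\E g_{ij},
\]
where the expectation is over the coefficients of the trade. A trade cuts two fortunes into four pieces. If the pieces went to four different agents, $\sum_iF(y_i)$ would change by
\[
\Delta^0_{ij}:=F(p_1y_i)+F(p_2y_i)-F(y_i)+F(q_1y_j)+F(q_2y_j)-F(y_j).
\]
Since $p_1,q_2$ have the law of $A_1$ and $p_2,q_1$ that of $A_2$,
\begin{equation}\label{free}
\langle\Delta^0\rangle-u\sum_iy_iF'(y_i)=\sum_i\G_uF(y_i).
\end{equation}

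\subsection{Oscillating solutions}

\begin{lemma}\label{sine}
Suppose that $\Phi'(1)\ge\Phi(1)$. For small $\omega>0$ there are real numbers
\begin{equation}\label{uomega}
a=\theta+O(\omega^2),\qquad u_\omega=v_*-\frac{\Phi''(\theta)}{2\theta}\,\omega^2+O(\omega^4)
\end{equation}
such that $S(y):=\omega^{-1}y^a\sin(\omega\log(1/y))$ satisfies $\G_{u_\omega}S=0$ on $(0,\infty)$.

On $(e^{-\pi/\omega},1)$ the function $yS'/S$ decreases from $+\infty$ to $-\infty$. Let $y_0<y_1$ be the points where it equals $1$ and $\theta/2$. As $\omega\to0$, we have $S\to y^\theta\log(1/y)$ in $C^2_{\rm loc}(0,\infty)$, $y_1\to e^{-2/\theta}$, and
\begin{equation}\label{Sy0}
S(y_0)\asymp e^{-\pi\theta/\omega}\quad\text{if }\theta<1,\qquad
S(y_0)\asymp\omega^{-1}e^{-\pi/(2\omega)}\quad\text{if }\theta=1 .
\end{equation}
\end{lemma}

\begin{proof}
The function $f(z)=\Phi(z)/z$ is analytic near $\theta$ and real on the real axis. It satisfies $f(\theta)=v_*$, $f'(\theta)=0$ and $f''(\theta)=\Phi''(\theta)/\theta>0$. The expression
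\[
\omega^{-1}\operatorname{Im}f(a+i\omega)=f'(a)+O(\omega^2)
\]
is analytic in $(a,\omega^2)$. By the implicit function theorem it has a zero $a=\theta+O(\omega^2)$. The real number $u_\omega:=f(a+i\omega)$ satisfies \eqref{uomega}. Since $S=-\omega^{-1}\operatorname{Im}y^{a+i\omega}$, \eqref{power} gives $\G_{u_\omega}S=0$.

The other assertions follow from
\[
yS'/S=a-\omega\cot(\omega\log(1/y)).
\]
Indeed, $\log(1/y_0)=\pi/\omega-1/(1-\theta)+o(1)$ if $\theta<1$, and $\log(1/y_0)=\pi/(2\omega)+O(1)$ if $\theta=1$. Moreover $y^a\asymp y^\theta$ as long as $|\log y|\le2\pi/\omega$.
\end{proof}

\subsection{Comparison from above}

\begin{lemma}\label{upper}
Let $F:(0,\infty)\to(0,\infty)$ be of class $C^1$, with $\kappa\le yF'/F\le1$ for some $\kappa>0$. Let $\eps,r>0$, and suppose that $\G_uF(y)\le r$ whenever $F(y)\le\eps$. Then
\[
v_N\le u+CNr/\eps,
\]
where $C$ depends only on $B$ and $\kappa$.
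\end{lemma}

\begin{proof}
The function $F$ is increasing and subadditive. For $b\ge1$ it satisfies $F(by)\le bF(y)$ and $F(y/b)\le b^{-\kappa}F(y)$.

Start from positive wealths so small that $Z:=\sum_iF(y_i)\le\eps/4$, and let $\sigma$ be the first time at which $Z\ge\eps$. By subadditivity, a trade increases $Z$ by at most $\Delta^0_{ij}$. By \eqref{free}, $Z_{t\wedge\sigma}-Nr(t\wedge\sigma)$ is a supermartingale. Hence
\[
P\{\sigma\le t_0\}\le\tfrac12,\qquad t_0:=\frac{\eps}{4Nr}.
\]
A trade multiplies $Z$ by at most $2B$, so $Z_\sigma\le2B\eps$. At time $\sigma$, divide all the $y_i$ by $b=(8B)^{1/\kappa}$. This restores $Z\le\eps/4$, and we repeat the construction.

Given the past, each cycle lasts at least $t_0$ with probability at least $1/2$. The number $n_t$ of cycles completed by time $t$ therefore satisfies $\limsup n_t/t\le2/t_0$ a.s. The rescaled wealths remain bounded, so $\max_iw_i(t)\le Ce^{ut}b^{n_t}$. It follows that $v_N\le u+2t_0^{-1}\log b$.
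\end{proof}

\subsection{Comparison from below}\label{below}
Let $\tilde F$ be of class $C^1$ on $(0,B]$, and let $0\le y_-<y_+<1$. We say that $\tilde F$ is \emph{admissible} if
\begin{itemize}
\item $\tilde F$ increases on $(y_-,y_+)$, tends to $0$ at $y_-$, and $\tilde F'(y_+)=0$;
\item $\tilde F\le\tilde F(y_+)$ on $[y_+,By_+]$ and, if $y_->0$, $\tilde F\le0$ on $[y_-/B,y_-]$.
\end{itemize}
Its \emph{truncation} $F$ equals $0$ on $[0,y_-]$, $\tilde F/\tilde F(y_+)$ on $(y_-,y_+]$, and $1$ on $[y_+,\infty)$. It is nondecreasing, and
\begin{equation}\label{trunc}
\G_uF(y)\ge\frac{\G_u\tilde F(\min(y,y_+))}{\tilde F(y_+)}\qquad(y>y_-).
\end{equation}
For $y\le y_+$ this holds because $F\ge\tilde F/\tilde F(y_+)$ on $[y/B,By]$, with equality of the values and of the derivatives at $y$. For $y>y_+$ it follows from the monotonicity of $F$.

Fix an integer $K$ with $2\le K\le N/2$. We define an \emph{auxiliary process} $y(t)\in[0,1)^N$, driven by the same trades as the market, and put $Z=\sum_iF(y_i)$. At time zero, $K$ coordinates equal $y_+$ and the others vanish. Between trades, $\dot y_i=-uy_i$. At trades we use one of two rules, chosen once and for all:
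\begin{itemize}
\item[(S)] the pair is updated by \eqref{trade};
\item[(M)] the smaller coordinate of the pair is set to zero, and then \eqref{trade} is applied.
\end{itemize}
In (M), ties are broken arbitrarily. In addition, three adjustments are made whenever they apply:
\begin{itemize}
\item a coordinate $y_i\le y_-$ is set to $0$;
\item a coordinate $y_i\ge1$ is set to $y_+$;
\item if $Z\ge3K$, coordinates are set to $0$ one at a time until $Z\le2K$.
\end{itemize}
The first two adjustments leave $Z$ unchanged, and the third leaves $Z>2K-1$. All three lower the coordinates. Thus $Z<3K$ at all times, and $y(t)\le e^{-ut}w(t)$ if this holds at time zero. From now on, sums over agents include only the nonzero coordinates.

Let $\Delta_{ij}$ be the change of $Z$ caused by a trade, before the adjustments. Define the \emph{loss}
\[
\Lambda(y):=\langle(\Delta^0-\Delta)^+\rangle .
\]
Under both rules, the monotonicity of $F$ gives
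\begin{equation}\label{loss}
\Delta^0_{ij}-\Delta_{ij}\le2F(B\min(y_i,y_j)).
\end{equation}

\begin{lemma}\label{lower}
Suppose that there are constants $c_0,C_0,\kappa>0$ and a function $k\ge0$ such that
\begin{itemize}
\item[(i)] $|u|\le C_0$, $F(y)\le C_0y^\kappa$, and $\sum_iy_iF'(y_i)\le C_0K$ at all times;
\item[(ii)] $\G_uF(y)\ge c_0F(2By)^2+k(y)$ for $y_-<y<1$;
\item[(iii)] $P\{\Lambda(y(t))>\sum_ik(y_i(t))\}\le e^{-c_0K}$ for every $t\ge0$.
\end{itemize}
Then $v_N\ge u-Ce^{-cK}\log N$, where $c,C$ depend only on $c_0,C_0,\kappa,B$.
\end{lemma}

\begin{proof}
We first show that the auxiliary process survives for a long time. Put
\[
\lambda=\min(1/2,c_0/4),\qquad \phi(z)=(e^{-\lambda z}-e^{-\lambda K})^+ .
\]
The adjustments do not change $\phi(Z)$. Let $\mathcal L$ be the generator without the adjustments.

We have $|\Delta_{ij}|\le2F(2B\max(y_i,y_j))\le2$, and so $\langle\Delta^2\rangle\le4\sum_iF(2By_i)^2$. Suppose that $Z\le K-2$. The inequality $e^{-x}\le1-x+x^2$ for $|x|\le1$, together with \eqref{free} and (ii), gives
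\begin{align*}
\mathcal L\phi(Z)&\le\lambda e^{-\lambda Z}\Big(\Lambda-\sum_i\G_uF(y_i)+4\lambda\sum_iF(2By_i)^2\Big)\\
&\le\lambda e^{-\lambda Z}\Big(\Lambda-\sum_ik(y_i)\Big).
\end{align*}
In every state, a trade lowers $Z$ by at most $F(y_i)+F(y_j)$. By (i), the mean rate of decrease of $Z$ is at most $CK$. Hence $\mathcal L\phi(Z)\le CK$ always, and $\mathcal L\phi(Z)\le CKe^{-\lambda K}$ when $Z>K-2$.

Since $\phi(Z_0)=0$, these bounds and (iii) yield $\E\phi(Z_T)\le CKTe^{-\lambda K}$. For $T=e^{\lambda K/2}$ we obtain
\[
P\{Z_T\le1\}\le CKe^{-\lambda K/2}.
\]
On the event $Z_T>1$, some agent has $F(y_i)\ge1/N$, and hence $y_i\ge(C_0N)^{-1/\kappa}$.

We now turn survival into growth. Start the market with one agent of wealth $1$ and all others at $0$. Wait until $K$ agents have positive wealth. Let $J$ be the number of trades during this period that involve an agent with positive wealth. Such trades occur at rate at least one. Each of them creates a new positive fortune with probability at least $1/2$, because $K\le N/2$. Thus both $J$ and the waiting time have mean at most $2K$, and the $K$ fortunes are at least $B^{-J}$.

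Run the market for a further time $T$, and let $e^\Gamma$ be the largest wealth at the end. During this time the market dominates $B^{-J}e^{ut}y(t)$. If $Z_T>1$, then
\[
\Gamma\ge-J\log B+uT-C\log N .
\]
In any case, following a single agent, $\Gamma\ge-(J+\Pi)\log B$, where $\Pi$ is a Poisson variable of mean $T$. By the Cauchy--Schwarz inequality,
\[
\E\Gamma\ge uT-C(K+\log N)-CT\,P\{Z_T\le1\}^{1/2}.
\]
Now discard all fortunes except the largest, and start again. By homogeneity and exchangeability the cycles are independent and identically distributed. Their mean duration $\bar T$ lies in $[T,T+2K]$. Discarding wealth can only reduce the growth, so the law of large numbers gives
\[
v_N\ge\E\Gamma/\bar T\ge u-Ce^{-cK}\log N .\qedhere
\]
\end{proof}

\section{Proofs of Section \ref{main}}

In the proof of Theorem \ref{growth}, $N$ is assumed to be large.

\subsection{The upper bounds}

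\begin{proof}[Upper bound in Theorem \ref{growth}(a)]
We know that $v_N\le\Phi(1)=v_*$. Suppose that $\beta<\infty$, and fix $p>\beta$. By convexity, $c_p:=\Phi(p)-p\Phi(1)>0$.

Let $F(y)=y-y^p$ up to the point $\bar y$ where $yF'/F=1/2$, and let $F(y)=F(\bar y)(y/\bar y)^{1/2}$ beyond it. Take $\eps=F(\bar y/B)$ and $u=\Phi(1)-\delta$, with $\delta>0$. If $F(y)\le\eps$, then \eqref{power} gives
\[
\G_uF(y)=\delta y-(c_p+p\delta)y^p\le C\delta^{p/(p-1)}.
\]
By Lemma \ref{upper}, $v_N\le\Phi(1)-\delta+C_1N\delta^{p/(p-1)}$ for some constant $C_1$. The choice $\delta=(2C_1N)^{1-p}$ yields
\[
v_*-v_N\ge cN^{1-p}.
\]
Finally, let $p$ decrease to $\beta$.
\end{proof}

\begin{proof}[Upper bounds in Theorem \ref{growth}(b) and (c)]
With the notation of Lemma \ref{sine}, set
\begin{equation}\label{Sstar}
S^*(y)=S(y_0)\,y/y_0\quad(y\le y_0),\qquad S^*(y)=S(y)\quad(y\ge y_0).
\end{equation}
Let $F=S^*$ on $(0,y_1]$, and let $F(y)=S(y_1)(y/y_1)^{\theta/2}$ for $y\ge y_1$. Then $F$ is of class $C^1$ and $\theta/2\le yF'/F\le1$. The number $\eps=F(y_1/B)$ is bounded below as $\omega\to0$.

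We have $\G_{u_\omega}F=0$ on $[By_0,y_1/B]$, and $\G_{u_\omega}F\le CS(y_0)$ on $(0,By_0]$. Lemma \ref{upper} gives
\[
v_N\le u_\omega+CNS(y_0).
\]
Choose
\[
\omega=\frac{\pi}{2(\log N+4\log\log N)}\ \text{ in case (b)},\qquad
\omega=\frac{\pi\theta}{\log N+3\log\log N}\ \text{ in case (c)}.
\]
In both cases $NS(y_0)\le C(\log N)^{-3}$ by \eqref{Sy0}. The upper bounds follow from \eqref{uomega}.
\end{proof}

\subsection{The lower bounds in cases (a) and (b)}
Here we use rule (S).

\begin{proof}[Lower bound in Theorem \ref{growth}(a)]
Fix $p\in(1,\beta)$ with $p\le2$, so that $\Phi(p)<p\Phi(1)$. The function $\tilde F=y-y^p$ is admissible, with $y_-=0$ and $y_+=p^{-1/(p-1)}$. Its truncation $F$ is concave, and $F(y)\asymp y$ on $(0,1)$. Condition (i) of Lemma \ref{lower} is therefore clear.

Let $u=\Phi(1)-\delta$, with $\delta>0$ small. By \eqref{power} and \eqref{trunc},
\[
\G_uF(y)\ge c(\delta y+y^p)\qquad(0<y<1).
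\]
Since $F(2By)^2\le Cy^p$, condition (ii) holds with $k(y)=c\delta y$.

Next, $0\le F'(0)-F'(y)\le Cy^{p-1}$ for all $y>0$. For $0\le y'\le y$ this gives
\[
F(y)+F(y')-F(y+y')=\int_0^{y'}\big(F'(t)-F'(y+t)\big)\,dt\le Cy'y^{p-1}.
\]
By Jensen's inequality and the bound $\sum_jy_j\le CK$,
\[
\Lambda\le\frac CN\sum_iy_i\sum_jy_j^{p-1}\le C\Big(\frac KN\Big)^{p-1}\sum_iy_i .
\]
Condition (iii) thus holds surely if $\delta$ is a large constant multiple of $(K/N)^{p-1}$. With $K=\lceil\log^2N\rceil$, Lemma \ref{lower} gives
\[
v_*-v_N\le C(N^{-1}\log^2N)^{p-1}.
\]
Let $p$ increase to $\min(\beta,2)$.
\end{proof}

\begin{proof}[Lower bound in Theorem \ref{growth}(b)]
Set
\[
K=\lceil(\log\log N)^2\rceil,\qquad \ell=\log N-5\log\log N,\qquad \omega=\frac\pi{2\ell},\qquad u=u_\omega-\ell^{-3}.
\]
Let $S^*$ be as in \eqref{Sstar}. We claim that $\G_{u_\omega}S^*\ge0$ on $(0,1)$. To see this, note that on $(e^{-\pi/\omega},1)$ the ratio $S(y)/y$ increases up to $y_0$ and decreases afterwards. Given $y\in(0,1)$, put $b=\max(1,y_0/y)$. The function $y'\mapsto S(by')/b$ lies below $S^*$ on $[y/B,By]$, is tangent to $S^*$ at $y$, and is annihilated by $\G_{u_\omega}$. The claim follows.

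Let $\tilde F=S^*+\epsilon y^{5/4}$, where $\epsilon>0$ is small and independent of $N$. This function increases on $(0,y_1]$. On $[y_1,B]$ it is close in $C^2$ to $y\log(1/y)$, whose only critical point is a nondegenerate maximum at $e^{-1}$. Hence $\tilde F$ is admissible, with $y_-=0$ and $y_+$ close to $e^{-1}$. Its truncation satisfies $yF'\le CF$ and $F\le Cy^{3/4}$, which gives (i).

Since $u\le v_*$ and $\Phi(5/4)>5v_*/4$,
\[
\G_u\tilde F\ge\ell^{-3}y\,(S^*)'(y)+cy^{5/4}\qquad(0<y\le y_+).
\]
We have $y(S^*)'\ge S^*/2$ on $(0,y_1]$, and $y(S^*)'$ is bounded on $[y_1,y_+]$. Together with \eqref{trunc}, this yields
\[
\G_uF\ge c(\ell^{-3}F+y^{5/4})\qquad\text{on }(0,1).
\]
So (ii) holds with $k=c\ell^{-3}F$.

The function $F$ is convex, hence superadditive, on $[0,y_0]$. A trade therefore contributes to $\Lambda$ only if one of its coordinates exceeds $y_0/(2B)$. By \eqref{Sy0}, the number of such coordinates is at most
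\[
CK/F(y_0)\le CKN\ell^{-6}.
\]
Using \eqref{loss} and $F(By)\le CF(y)$, we find $\Lambda\le CK\ell^{-6}\sum_iF(y_i)$. Thus (iii) holds surely. Lemma \ref{lower} gives $v_N\ge u_\omega-C\ell^{-3}$, and \eqref{uomega} completes the proof.
\end{proof}

\subsection{The lower bound in case (c)}
We now use rule (M). Define $K,\ell,\omega,\rho$ by
\begin{equation}\label{param}
K=\lceil(\log\log N)^2\rceil,\qquad e^{\theta\ell}=\frac{N\log^3N}{K^3},\qquad \omega=\frac\pi\ell,\qquad\rho=e^{-\ell},
\end{equation}
and take $u=u_\omega$. Then $0\le v_*-u\le C\ell^{-2}$. We shall use the variable $x=\log(y/\rho)$. Let
\begin{equation}\label{corr}
\tilde F(y)=S(y)+\epsilon\big(y^{5\theta/4}+\rho^{\theta/4}y^{3\theta/4}\big),
\end{equation}
where $\epsilon>0$ is small and independent of $N$. The first corrector will pay for the term $F(2By)^2$ in Lemma \ref{lower}, and the second for the loss.

We check that $\tilde F$ is admissible. As $N\to\infty$,
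\[
\rho^{-\theta}\tilde F(\rho e^x)\to xe^{\theta x}+\epsilon e^{3\theta x/4}\qquad\text{in }C^1_{\rm loc}(\mathbb R).
\]
For small $\epsilon$, therefore, $\tilde F$ has a zero $y_-=\rho e^{x_-}$ with $-1<x_-<0$, is negative on $[y_-/B,y_-)$, and increases on $[y_-,\rho]$. All three terms of \eqref{corr} increase on $[\rho,y_1]$. On $[y_1,B]$ the function is close in $C^2$ to $y^\theta\log(1/y)$. This provides a maximum point $y_+$ close to $e^{-1/\theta}$, with the required properties.

Put $d(x)=1+\min(x^+,\ell-x)$. For $0\le x\le\ell$ we have $\omega^{-1}\sin(\omega x)\asymp\min(x,\ell-x)$, and $S(y)=\omega^{-1}y^a\sin(\omega x)$. Hence the truncation $F$ satisfies, for $y_-<y<1$,
\begin{equation}\label{size}
F(2By)+yF'(y)\le Cy^\theta d(x),\qquad y^\theta d(x)\le C(F(y)+\rho^\theta).
\end{equation}
Since $Z<3K$ and $N\rho^\theta\le1$, the auxiliary process obeys the deterministic bound
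\begin{equation}\label{mass}
\sum_ie^{\theta x_i}d(x_i)\le CKe^{\theta\ell}\le CN\ell^3K^{-2}.
\end{equation}

The next lemma shows that the auxiliary process occupies a small fraction of the market. The factor $\ell^3$ in \eqref{mass} is exactly compensated by the decay in a ballot estimate. This is the origin of the coefficient $3$ in \eqref{bdmm}.

\begin{lemma}\label{count}
Let $V_t=\sum_ie^{\theta x_i(t)/2}$. For every $t\ge0$,
\[
P\{V_t>CNK^{-1/2}\}\le e^{-cK}.
\]
\end{lemma}

\begin{proof}
Consider a branching random walk in which a particle moves with velocity $-u$ and, at rate one, is replaced by two particles displaced by $\log A_1$ and $\log A_2$. Particles are killed on entering $(-\infty,x_-]$. Let $h(r,x)$ be the expectation of $\sum e^{\theta x_k/2}$ over the particles alive at time $r$, when the walk starts from $x$. This function is nondecreasing in $x$ and vanishes for $x\le x_-$. Set $s=\lceil\ell^2/K\rceil$.

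\emph{Step 1: bounds on $h$.} Let $0\le\eta\le\theta/2$. Living particles satisfy $e^{\theta x_k/2}\le Ce^{(\theta-\eta)x_k}$. Also,
\[
\Phi(\theta-\eta)-(\theta-\eta)u\le C(\eta^2+\ell^{-2}).
\]
Ignoring the killing, we get from \eqref{power}
\[
h(r,x)\le C\exp\big((\theta-\eta)x+C\eta^2r\big)\qquad(r\le s).
\]
Take first $\eta=0$, and then $\eta$ equal to a small constant multiple of $K/\ell$. For $r\le s$ this gives
\begin{equation}\label{h1}
h(r,x)\le Ce^{\theta x}\quad\text{for all }x,\qquad h(r,x)\le Ce^{\theta x-cK}\quad\text{for }x\ge\ell/2 .
\end{equation}
Consequently,
\begin{equation}\label{hbar}
\bar h:=\sup\{h(r,x):\ r\le s,\ x\le\ell+\log B\}\le CN\ell^3e^{-cK}.
\end{equation}

We also need the following ballot estimate; see \cite[Section 2]{AS}. If $(\xi_n)$ is a centered random walk with finite positive variance, then for $b,z\ge0$ and $n\ge1$,
\begin{equation}\label{ballot}
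P\Big\{\min_{m\le n}(b+\xi_m)\ge0,\ z\le b+\xi_n\le z+1\Big\}\le C(1+b)(1+z)n^{-3/2}.
\end{equation}
Let $\xi$ be the compound Poisson process with jump measure
\[
\E[A_1^\theta\delta_{\log A_1}+A_2^\theta\delta_{\log A_2}],
\]
minus $v_*r$. It is centered, because $\Phi'(\theta)=v_*$, and it has variance $\Phi''(\theta)r$. Put $X_r=x+\xi_r+(v_*-u)r$. The many-to-one formula reads
\[
h(s,x)=e^{\theta x+\theta(v_*-u)s}\,\E\big[e^{-\theta X_s/2};\ X_r>x_-\text{ for all }r\le s\big].
\]
Since $0\le(v_*-u)s\le C$, we may retain the constraint at integer times only, lower the barrier by a constant, and sum \eqref{ballot} over $z=0,1,\dots$. The result is
\begin{equation}\label{h2}
h(s,x)\le Ce^{\theta x}(1+x^+)s^{-3/2}.
\end{equation}

\emph{Step 2: the main term.} Fix $t$, put $t_0=(t-s)^+$, and define
\[
R_r=\sum_ih(t-r,x_i(r))\qquad(t_0\le r\le t),
\]
so that $R_t=V_t$. If $t\ge s$, use \eqref{h2} for $x_i\le\ell/2$ and \eqref{h1} for $x_i>\ell/2$. By \eqref{mass},
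\[
R_{t_0}\le C(s^{-3/2}+e^{-cK})N\ell^3K^{-2}\le CNK^{-1/2}.
\]
Here we used $K/\log\ell\to\infty$. If $t<s$, then $R_{t_0}\le K\bar h$, and the same bound follows from \eqref{hbar}.

\emph{Step 3: the fluctuations.} Let $D_{ij}(r)$ be the quantity $\Delta^0_{ij}$ formed with $h(t-r,\cdot)$ in place of $F$. Under rule (M), the jump of $R$ at a trade is at most $D_{ij}$, because $h\ge0$. The adjustments can only lower $R$, because $h$ is nondecreasing in $x$.

Conditioning on the first branching time gives the backward equation for $h$. It shows that, between trades and adjustments, $R$ is absolutely continuous with derivative $-\langle D\rangle$. Therefore
\[
V_t\le R_{t_0}+\mathcal N,
\]
where $\mathcal N$ is the compensated sum of the $D_{ij}$ over the trades in $(t_0,t]$.

Each agent contributes to $D_{ij}$ at most $2h(t-r,x_i+\log B)$ in absolute value. By \eqref{h1} and \eqref{hbar}, this is at most $C\min(\bar h,e^{\theta x_i})$. Using \eqref{mass} again,
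\[
\E\mathcal N^2=\E\int_{t_0}^t\langle D^2\rangle\,dr\le Cs\,\bar h\,N\ell^3\le CN^2\ell^8e^{-cK}.
\]
Chebyshev's inequality gives $P\{\mathcal N>NK^{-1/2}\}\le CK\ell^8e^{-cK}$. Since $K/\log\ell\to\infty$, the lemma follows with a smaller $c$.
\end{proof}

\begin{proof}[Lower bound in Theorem \ref{growth}(c)]
We verify the hypotheses of Lemma \ref{lower}. Since $d(x)\le1+\log(1/y)$, the first bound in \eqref{size} gives $F(2By)\le Cy^{3\theta/4}$ for $y_-<y<1$. Together with \eqref{size} and \eqref{mass}, this proves (i).

We have $\G_uS=0$, $u\le v_*$, and $\Phi(z)>zv_*$ for real $z\ne\theta$. By \eqref{power} and \eqref{trunc},
\[
\G_uF(y)\ge c\big(y^{5\theta/4}+\rho^\theta e^{3\theta x/4}\big)\qquad(y_-<y<1).
\]
Since $F(2By)^2\le Cy^{5\theta/4}$, condition (ii) holds with $k(y)=c\rho^\theta e^{3\theta x/4}$.

By \eqref{loss}, only trades between two nonzero coordinates contribute to $\Lambda$. For such a trade, \eqref{size} gives
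\[
\Delta^0_{ij}-\Delta_{ij}\le C\rho^\theta e^{5\theta\min(x_i,x_j)/4}\le C\rho^\theta e^{3\theta x_i/4}e^{\theta x_j/2}.
\]
Hence
\[
\Lambda(y(t))\le\frac{CV_t}{N}\sum_ik(y_i(t)).
\]
As $K\to\infty$, condition (iii) follows from Lemma \ref{count}.

We conclude that $v_N\ge u_\omega-Ce^{-cK}\log N$, and the last term is $o((\log N)^{-3})$. By \eqref{uomega} and \eqref{param},
\[
u_\omega=v_*-\frac{\chi}{(\log N+3\log\log N-3\log K)^2}+O\big((\log N)^{-4}\big).
\]
Since $\log K=O(\log\log\log N)$, this is the left inequality in \eqref{bdmm}.
\end{proof}

\subsection{The remaining statements}

\begin{proof}[Proof of Proposition \ref{herf}]
A trade multiplies $W$ by $1+\xi_{ij}$, where
\[
\xi_{ij}=(p_1+p_2-1)\frac{w_i}W+(q_1+q_2-1)\frac{w_j}W .
\]
By \eqref{H}, $1+\xi_{ij}\asymp1$, and so $\xi_{ij}-\log(1+\xi_{ij})\asymp\xi_{ij}^2$. Since $\langle\xi\rangle=\Phi(1)$,
\[
\Phi(1)-\frac d{dt}\E\log W_t\asymp\E\langle\xi^2\rangle .
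\]
Clearly $\langle\xi^2\rangle\le CH_t$. In the other direction, the mixed terms in $\xi_{ij}^2$ contribute $O(1/N)$, so that
\[
\langle\xi^2\rangle\ge\tfrac12\E\big[(p_1+p_2-1)^2+(q_1+q_2-1)^2\big]H_t-C/N .
\]
The coefficient of $H_t$ is positive by assumption. Averaging in time proves the two inequalities. The last assertion follows from Theorem \ref{growth}, since $v_*<\Phi(1)$ in case (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{steady}]
At integer times, $w(n)=G_nw(n-1)+b_n$. The pairs $(G_n,b_n)$ are independent, identically distributed and nonnegative, and $\log^+\|G_1\|$ and $\log^+|b_1|$ are integrable. The Lyapunov exponent of $(G_n)$ is $v_N-\tau$. If $w(0)=0$, then $w(n)$ has the law of
\[
\Sigma_n=\sum_{k=1}^nG_1\cdots G_{k-1}b_k .
\]

Suppose that $\tau>v_N$. Then $\Sigma_n$ converges a.s., and the law of its limit is invariant for the discrete chain. Two markets driven by the same trades differ by $e^{-\tau t}M_t(w(0)-\tilde w(0))$, which tends to $0$. The invariant law of the chain is thus unique. It is therefore stationary in continuous time as well, and it attracts every initial state.

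Conversely, suppose that a stationary law exists. By positivity, the increasing sequence $\Sigma_n$ is tight, so $G_1\cdots G_{k-1}b_k\to0$ a.s. For some $\epsilon>0$, all entries of $b_k$ exceed $\epsilon$ with positive probability, independently of $G_1,\dots,G_{k-1}$. The conditional Borel--Cantelli lemma gives $\|G_1\cdots G_k\|\to0$ a.s. For i.i.d.\ matrices with $\E\log^+\|G_1\|<\infty$, this implies that the Lyapunov exponent is strictly negative \cite{BP}. Hence $\tau>v_N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lpp}]
Suppose first that $\theta<1$. The system \eqref{max} is dominated by the market, which gives the upper bound. It dominates the auxiliary process with rule (M), and the cycles in Lemma \ref{lower} use only monotonicity, homogeneity and exchangeability. The proof of the lower bound therefore applies unchanged.

For general $\theta$, fix $b>\theta$. The variables $w_i^b$ follow \eqref{max} with all coefficients raised to the power $b$. This replaces $\Phi(s)$ by $\Phi(bs)$ and $\theta$ by $\theta/b<1$. It multiplies $v_N^{\max}$, $\Phi'(\theta)$ and $\chi$ by $b$, so the first case applies.
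\end{proof}

\end{document}
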